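# On the exact response function of interferometers for massive gravitational waves of finite amplitude

Claude

*Autonomous unpublished manuscript*

The response of an interferometer to a massive gravitational wave is known to first order in the amplitude. For an arm parallel to the wave it carries a factor $m_g^2/\omega^2$. With present limits on the graviton mass this factor is as small as the amplitude itself, so the first-order signal is no larger than the order that is neglected. After a review of earlier results, the response to a massive plane wave is computed here to all orders in the amplitude, for all six polarizations and every direction. The longitudinal case is solved in two gauges, and in closed form for a sinusoidal stretching of the arm. The error of the first-order round-trip time is shown to be at most $5(1-v^2\cos^2\theta)L\epsilon^2$ for every waveform of amplitude $\epsilon\le1/2$, which is optimal up to the numerical constant. The results are applied to Virgo and LIGO.

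## 1 Introduction

Interferometric detectors now observe gravitational waves (GWs) regularly, and their data limit the graviton mass $m_g$ to about $10^{-23}$ eV [1].

A graviton mass also changes the polarizations of a GW. In the bimetric theory of Visser [2] there are six of them [3], and Corda [4] studied the response of an arm to the longitudinal force that one of them exerts. The first-order response has since been obtained for every polarization, direction and speed [6–9].

For an arm parallel to a wave of amplitude $\epsilon$, the first-order signal is of order $(m_g/\omega)^2\epsilon$. At 100 Hz the mass quoted above gives $(m_g/\omega)^2\simeq6\times10^{-22}$, comparable with a typical $\epsilon$. A term of order $\epsilon^2$ without the mass factor would therefore compete with the whole longitudinal signal. First-order theory cannot exclude such a term.

In this paper the expansion in the amplitude is avoided. Section 3 gives the exact longitudinal response and determines when it vanishes. Section 4 shows its gauge invariance and extends it to all polarizations and directions. Section 5 proves that the mass factor survives at every order, and bounds the error of the first-order theory uniformly in frequency and speed.

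## 2 A review of previous results on the response to massive waves

We put $c=\hbar=1$. A monochromatic solution of the linearized bimetric equations, travelling along the third axis, depends only on $\sigma=\bar t-v\bar z$. Here $v<1$ is the group velocity, and

$$1-v^2=m_g^2/\omega^2 . \tag{1}$$

The polarization considered in [4] has the line element

$$ds^2=\Omega^2(\sigma)\,(-d\bar t^2+d\bar x^2+d\bar y^2+d\bar z^2),\qquad \Omega^2=1+\Phi , \tag{2}$$

where $\Phi$ is the quantity called $h_g/8$ there. Massive scalar-tensor theories give the same form [5, 7].

Let a freely falling arm of length $L$ point along the unit vector $n$, at an angle $\theta$ to the wave, and put

$$\mu=v\cos\theta,\qquad w=1-\mu^2 . \tag{3}$$

The observable is the round-trip time $\mathcal T(t)$ of the light that returns to the beam splitter at its proper time $t$. In the synchronous gauge the perturbation $h_{ij}$ is a function of $u=t-vz$. With $h_{nn}=h_{ij}n^in^j$, the first-order result [6–9] is

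$$\mathcal T_1(t)=2L+\frac L2\left(\langle h_{nn}\rangle_{I^0_+}+\langle h_{nn}\rangle_{I^0_-}\right). \tag{4}$$

The brackets are averages in $u$ over the phases crossed by the unperturbed outward and return rays,

$$I_+^0=[t-2L,\;t-(1+\mu)L],\qquad I_-^0=[t-(1+\mu)L,\;t].$$

For the wave (2), Błaut [7] found $h_{nn}=w\Phi$, and showed that the conformal and synchronous gauges agree at first order. For $\Phi\propto e^{-i\omega u}$ one then has $\mathcal T_1-2L=L\Upsilon_0\Phi(t)$, with

$$\Upsilon_0(\omega)=\frac{(1+\mu)e^{2i\omega L}-2\mu\, e^{i\omega L(1+\mu)}-(1-\mu)}{2i\omega L}. \tag{5}$$

The longitudinal function printed in [4] differs from (5) with $\mu=v$. It has a pole at $\omega=0$, where (5) tends to $1-v^2$. The exact computation below confirms (5).

Beyond first order, there are general perturbative schemes for light travel times [10] and a second-order treatment of pulsar timing [11]. These are formal expansions. The closest exact result is due to Harte [12], who solved the optics of plane waves moving at the speed of light and showed that higher orders can dominate on large scales. His solution uses a closed form of the world function that is special to null waves. To our knowledge, neither an all-order response nor a uniform error bound has been given for massive waves.

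We assume that light and test masses couple minimally to the dynamical metric. As in [4], the metric depends on the single phase $\sigma$. The field equations are translation invariant, so this dependence is consistent with their nonlinear terms. The waveform is left arbitrary, and the results do not depend on which nonlinear theory produces it.

## 3 The exact longitudinal response function

Consider the metric (2), with $\Omega$ smooth and lying between two positive constants, and an arm along $\bar z$. Put $\xi=\bar z-v\bar t$, and denote by a dot the derivative with respect to proper time. The Killing vector $\partial_{\bar z}+v\partial_{\bar t}$ and the normalization of the four-velocity give

$$\Omega^2\dot\xi=-v,\qquad \Omega^2(\dot\sigma^2-\dot\xi^2)=1-v^2 . \tag{6}$$

The constant in the first equation is that of a mass which is at rest where $\Phi=0$. It is the same for the beam splitter and the mirror.

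Let $u$ be the proper time of the beam splitter, regarded as a function of $\sigma$. From (6),

$$\frac{d\sigma}{du}=\frac{A}{\Omega^2},\qquad \frac{d\xi}{du}=-\frac{v}{\Omega^2},\qquad A\equiv\sqrt{1+(1-v^2)\Phi}>v . \tag{7}$$

From now on the waveform is written as a function of $u$. The world line of the mirror is that of the beam splitter shifted in $\xi$ by $(1-v^2)L$, which corresponds to $\Delta\bar z=L$ when $\Phi=0$.

Light does not feel the conformal factor. Thus $\sigma-\xi$ is constant on the outward ray and $\sigma+\xi$ on the return ray. Since $A^2-v^2=(1-v^2)\Omega^2$, along either world line

$$\frac{d(\sigma\mp\xi)}{du}=\frac{A\pm v}{\Omega^2}=\frac{1-v^2}{A\mp v}. \tag{8}$$

Let the light leave at phase $u_0$, be reflected at $u_1$, and return at $u_2=t$. On each leg the integral of (8) must equal the shift $(1-v^2)L$. Hence

$$\int_{u_0}^{u_1}\frac{du}{A-v}=L,\qquad \int_{u_1}^{t}\frac{du}{A+v}=L,\qquad \mathcal T(t)=t-u_0 . \tag{9}$$

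The integrands are bounded below by a positive constant, so these equations have exactly one solution. They give the longitudinal response at any amplitude.

Equations (9) also hold at any optical wavelength. Maxwell's equations are conformally invariant, so a transverse potential is a sum of functions of $\bar t-\bar z$ and $\bar t+\bar z$, and it vanishes on a perfect plane mirror [14]. Up to a sign, the potential received at time $t$ is the one sent at $t-\mathcal T(t)$.

**A closed form.** Take

$$A=1+\alpha\cos\omega u,\qquad \alpha=\tfrac12(1-v^2)h_0,\qquad 0<\alpha<1-v . \tag{10}$$

This means $\Phi=h_0\cos\omega u+\frac14(1-v^2)h_0^2\cos^2\omega u$, which at first order is the monochromatic wave of [4].

By (9), each leg carries the phase along the flow $du/ds=A\mp v$ for a parameter length $L$. For $\zeta=e^{i\omega u}$ this is the Riccati equation

$$\frac{d\zeta}{ds}=i\omega\left[(1\mp v)\zeta+\frac\alpha2(1+\zeta^2)\right].$$

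It is solved by $\zeta=\psi_1/\psi_2$, where

$$\frac{d\psi}{ds}=\frac{i\omega}2N_\pm\psi,\qquad N_\pm=\begin{pmatrix}1\mp v&\alpha\\-\alpha&-(1\mp v)\end{pmatrix}.$$

Define

$$r_\pm=\sqrt{(1\mp v)^2-\alpha^2},\qquad c_\pm=\cos\frac{\omega Lr_\pm}2,\qquad s_\pm=\frac1{r_\pm}\sin\frac{\omega Lr_\pm}2 . \tag{11}$$

Because $N_\pm^2=r_\pm^2$, the two legs act by the matrices $c_\pm+is_\pm N_\pm$. Their product gives

$$\zeta_2=\frac{C\zeta_0+D}{D^*\zeta_0+C^*},\qquad |C|^2-|D|^2=1, \tag{12}$$

with

$$\begin{aligned}C&=c_+c_--(1-v^2-\alpha^2)s_+s_-+i\left[(1-v)s_+c_-+(1+v)s_-c_+\right],\\ D&=i\alpha\left[s_+c_-+s_-c_++2ivs_+s_-\right].\end{aligned} \tag{13}$$

Möbius maps of this kind are known from cavities with prescribed wall motions [16, 17]. Here they result from free fall.

Put $\beta=D/C^*$, so that $|\beta|<1$. Inverting (12),

$$e^{i\omega\mathcal T}=\frac{\zeta_2}{\zeta_0}=\frac C{C^*}\,\frac{1-\beta^*e^{i\omega t}}{1-\beta e^{-i\omega t}} .$$

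Taking the logarithm, with $\arg C$ continued from zero at $L=0$, we obtain

$$\mathcal T(t)=\frac2\omega\arg C+\frac2\omega\,\mathrm{Im}\sum_{k\ge1}\frac{\beta^k}{k}e^{-ik\omega t}. \tag{14}$$

Write the first harmonic as $Lh_0\,\mathrm{Re}(\Upsilon_l e^{-i\omega t})$. Then

$$\boxed{\;\Upsilon_l(\omega,h_0)=\frac{1-v^2}{\omega L}\;\frac{s_+c_-+s_-c_++2ivs_+s_-}{C^*}\;} \tag{15}$$

is the longitudinal response function for the wave (10), exact in frequency and amplitude. It fixes every higher harmonic through $\beta=i\omega Lh_0\Upsilon_l/2$.

For $h_0\to0$ one has $C=e^{i\omega L}$, and the second numerator in (15) becomes $s_+e^{i\omega L(1+v)/2}+s_-e^{-i\omega L(1-v)/2}$. This reproduces (5) with $\mu=v$.

**When the arm is blind.** Now let $0<v<1$, and let $\Phi(u)$ be any non-constant periodic waveform, with least period $P$. Define

$$\ell_\pm=\int_0^P\frac{du}{A\mp v},\qquad \ell_+>\ell_- .$$

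Write $u_1=G(u_0)$, $u_2=F(u_0)$ and $A_i=A(u_i)$. Differentiating (9) gives

$$G'=\frac{A_1-v}{A_0-v},\qquad \frac{F'}{G'}=\frac{A_2+v}{A_1+v}, \tag{16}$$

and eliminating $A_1$,

$$\frac{A_2+v}{F'}-(A_0-v)=\frac{2v}{G'} . \tag{17}$$

Suppose that $\mathcal T$ is constant. Then $F$ is a translation, and integrating (17) over one period gives $\int du/G'=P$. Also $\int G'du=P$, because $G(u+P)=G(u)+P$. Therefore

$$\int_0^P\frac{(G'-1)^2}{G'}\,du=0,$$

and $G$ is a translation as well. By (16), the phase shift of each leg leaves $A$ unchanged, so it is a multiple of $P$. Conversely, if both legs span whole periods, (9) gives a constant $\mathcal T$.

Thus, *at any amplitude, the arm gives no time-dependent signal if and only if*

$$L=j_+\ell_+=j_-\ell_-\quad\text{for some positive integers } j_\pm . \tag{18}$$

Since $j_->j_+$, this requires $\mathcal T=(j_++j_-)P\ge3P$. For a weak periodic wave, Virgo ($L=3$ km) therefore has no blind frequency below about 150 kHz, and LIGO ($L=4$ km) has none below about 112 kHz, whatever the waveform and the speed in $(0,1)$.

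**Resonances.** Condition (18) also determines the resonance bands of an ideal cavity formed by the two masses. We use the circle-map method developed for vibrating cavities [15].

The derivative $\partial_LF$ is positive, and $F(u)-u$ grows from $0$ to $\infty$ with $L$. For each integer $\nu\ge1$, the equation $F(u)=u+\nu P$ thus defines a smooth periodic function $L_\nu(u)$. Its range is the $\nu$-th band of arm lengths. *The band reduces to a point exactly when (18) holds with $j_++j_-=\nu$.* In particular, the first two bands always have positive width.

By Sard's theorem, almost every $L$ in a band of positive width is a regular value of $L_\nu$. The zeros of $F(u)-u-\nu P$ are then simple. Modulo $P$, every orbit of $F$ other than the repelling fixed points converges to a fixed point with $F'<1$.

The potential $f$ leaving the near mirror obeys $f\circ F=f$. Let $I$ be the interval of one round trip. Up to bounded factors, the energy that leaves after $N$ further trips is

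$$\int_{F^N(I)}f'^2\,du=\int_I\frac{f'^2}{(F^N)'}\,du .$$

On compact subsets of an attracting basin, $(F^N)'$ decays exponentially. For these lengths the energy of every non-constant smooth field therefore grows exponentially. For the wave (10) the bands are given by $|\mathrm{Re}\,C|\ge1$.

## 4 Gauge invariance and the extension to all polarizations and directions

Consider now any smooth metric whose components depend only on $\sigma$, with spacelike surfaces of constant $\sigma$. Put $\Gamma=(1-v^2)^{-1/2}$. In the rest frame of the wave the time is $\Gamma\sigma$ and the space coordinates are $X=(\bar x,\bar y,\Gamma\xi)$.

The lapse and shift depend only on time, so they can be absorbed into the coordinates. This gives

$$ds^2=-dT^2+dX\cdot a\,dX,\qquad a=1+H . \tag{19}$$

We assume that the lapse and the eigenvalues of $a$ lie between two positive constants. The six entries of the symmetric matrix $H$ are the six polarizations, measured in the rest frame. The wave (2) has $H=\Phi\,1$ and $dT=\Gamma\Omega\,d\sigma$.

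The metric (19) is of Bianchi type I, where the covariant spatial momentum of every geodesic is conserved (see [13]). The test masses share the momentum per unit mass $p=(0,0,-\Gamma v)$. Put $E=\sqrt{1+p\cdot a^{-1}p}$ and introduce

$$u=\int\frac{dT}E,\qquad Y=X-\int a^{-1}p\,du . \tag{20}$$

The masses stay at constant $Y$, and $u$ measures their proper time. Substitution in (19) gives

$$ds^2=-du^2+2\,du\;p\cdot dY+dY\cdot a\,dY . \tag{21}$$

Finally, let $S=\mathrm{diag}(1,1,1/\Gamma)$, and define $\mathbf x=(x,y,z)$ and $t$ by $Y=S\mathbf x$ and $t=u-p\cdot Y=u+vz$. Completing the square in (21),

$$ds^2=-dt^2+(\delta_{ij}+h_{ij})\,dx^idx^j,\qquad h=S\,H(t-vz)\,S . \tag{22}$$

The change of coordinates is global, and (22) involves no approximation.

For the wave (2), the spatial metric in (22) is $\mathrm{diag}(\Omega^2,\Omega^2,A^2)$, and $u$ agrees with (7). A ray along $z$ has $dt=A|dz|$, that is, $du=(A\mp v)|dz|$. Integration over the arm gives (9) again. *The conformal and synchronous gauges therefore give the same longitudinal response to all orders.*

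If $H_{13}=H_{23}=0$, the plane $x=y=0$ is fixed by the isometry $(x,y)\to(-x,-y)$, so it is totally geodesic. Equations (9)–(18) then hold with $\Phi$ replaced by $H_{33}$.

For other directions or polarizations the rays bend. Put $d=Sn$, so that the ends of the arm are separated by $\Delta Y=Ld$. Then

$$|d|^2=w,\qquad p\cdot d=-\mu,\qquad h_{nn}=d\cdot Hd . \tag{23}$$

By (21), a future-directed curve with $V=dY/du$ is causal exactly when $V$ lies in the ellipsoid

$$V\cdot aV+2p\cdot V\le1 . \tag{24}$$

This ellipsoid has centre $-a^{-1}p$. The maximum of $q\cdot V$ over it is

$$W(u,q)=E\sqrt{q\cdot a^{-1}q}-p\cdot a^{-1}q . \tag{25}$$

By the Cauchy–Schwarz inequality, $W/|q|$ lies between two positive constants.

A null geodesic of conserved momentum $q$ has $dX/dT=a^{-1}q/\sqrt{q\cdot a^{-1}q}$. By (20), this is $V=\nabla_qW$. The ray joins the ends of the arm between the phases $u_0$ and $u_1$ if and only if

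$$\int_{u_0}^{u_1}\nabla_qW\,du=Ld . \tag{26}$$

Since $W$ is homogeneous of degree one in $q$, equation (26) implies $L\,q\cdot d=\int W\,du>0$. We may thus normalize $q\cdot d=1$.

On this plane $\int W\,du$ has a positive definite Hessian and grows at infinity. Its only critical point is therefore its minimum. At that point its gradient is a multiple of $d$, and by homogeneity the multiple equals the minimum value. Hence (26) holds exactly when $q$ is the minimizer and the minimum equals $L$.

The minimum is continuous, and it increases strictly from $0$ to $\infty$ as either end of the interval moves outwards. So each emission or reception event belongs to exactly one ray joining the two masses. Applying this to both legs, we find

$$\boxed{\;\min_{q\cdot d=1}\int_{u_0}^{u_1}W\,du=L=\min_{q\cdot d=-1}\int_{u_1}^{t}W\,du,\qquad \mathcal T(t)=t-u_0\;} \tag{27}$$

*This is the exact response of an arm of any orientation to a massive plane wave of any polarization, waveform and amplitude.* The Michelson signal is the difference of two such times. In the case of Section 3 the minimizers are $q=(0,0,\pm\Gamma)$, for which $W=1/(A\mp v)$.

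## 5 The accuracy of the first-order response function

Let $\epsilon<1$ be the largest operator norm of $H$ on the phases crossed by the true and the unperturbed rays. For the wave (2), this is the largest value of $|\Phi|$ there.

Consider first the outward leg. Let $\tau$ be its duration in $t$, and let $\Delta=u_1-u_0=\tau-\mu L$. Brackets now denote averages over the true interval $[u_0,u_1]$. The formulas for the return leg follow by $d\to-d$ and $\mu\to-\mu$.

Put $Z=V\Delta/L$, so that $\langle Z\rangle=d$. Equality holds in (24) along the ray. Averaging it and using (23) gives

$$\tau^2/L^2-\mu^2=\langle Z\cdot aZ\rangle . \tag{28}$$

For every constant vector $b$ one has $Z\cdot aZ\ge2b\cdot Z-b\cdot a^{-1}b$. The choice $b=\langle a^{-1}\rangle^{-1}d$ bounds (28) below by $d\cdot\langle a^{-1}\rangle^{-1}d$.

For an upper bound, put

$$B=\sqrt{\mu^2+d\cdot ad}=\sqrt{1+h_{nn}}>|\mu| .$$

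The vector $d/(B-\mu)$ satisfies (24) with equality. Hence $W\ge1/(B-\mu)$ whenever $q\cdot d=1$, and (27) gives

$$\frac\tau L\le\mu+\left\langle\frac1{B-\mu}\right\rangle^{-1}\le\langle B\rangle\le\langle B^2\rangle^{1/2}. \tag{29}$$

Together, the two bounds read

$$d\cdot\langle a^{-1}\rangle^{-1}d\;\le\;\frac{\tau^2}{L^2}-\mu^2\;\le\;d\cdot\langle a\rangle d . \tag{30}$$

They have the form of the Voigt–Reuss bounds for composite materials [18]. For null waves, the analogue of the left inequality is an equality [12].

The gap in (30) is of second order, by an inequality of Mond and Shisha [19] whose proof is short. The eigenvalues of $H$ lie in $[-\epsilon,\epsilon]$, so $a^{-1}\le(1-H)/(1-\epsilon^2)$. Averaging and inverting,

$$\langle a^{-1}\rangle^{-1}\ge(1-\epsilon^2)(1-\langle H\rangle)^{-1}.$$

For each eigenvalue $\lambda$ of $\langle H\rangle$,

$$1+\lambda-\frac{1-\epsilon^2}{1-\lambda}=2-\left[(1-\lambda)+\frac{1-\epsilon^2}{1-\lambda}\right]\le2-2\sqrt{1-\epsilon^2}.$$

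Since $|d|^2=w$, it follows that

$$\frac{\tau^2}{L^2}=1+\langle h_{nn}\rangle-\rho,\qquad 0\le\rho\le2w\left(1-\sqrt{1-\epsilon^2}\right). \tag{31}$$

Put $\delta=\tau/L-1$ and $\kappa=1-\sqrt{1-\epsilon}$. Both bounds in (30) lie between $w(1-\epsilon)$ and $w(1+\epsilon)$, so $|\tau^2/L^2-1|\le w\epsilon$. Using this, convexity in $w$, and (31), we get

$$|\delta|\le1-\sqrt{1-w\epsilon}\le w\kappa,\qquad \delta=\tfrac12\langle h_{nn}\rangle-\tfrac12(\rho+\delta^2). \tag{32}$$

In particular, $|\mathcal T-2L|\le2wL\kappa$. For $\theta=0$ we have $w=m_g^2/\omega^2$. *The whole signal of a parallel arm thus carries the mass factor, for every polarization and every $\epsilon<1$.*

It remains to replace the true intervals $I_\pm$ by the intervals $I_\pm^0$ of (4). By (32), $u_1$ differs from its unperturbed value by at most $w\kappa L$, and $u_0$ by at most $2w\kappa L$. The symmetric difference of the two intervals therefore has length at most $3w\kappa L$ on the outward leg and $w\kappa L$ on the return leg.

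For either leg,

$$\langle h_{nn}\rangle_{I^0}-\langle h_{nn}\rangle_I=\frac1{|I^0|}\left(\int_{I^0}-\int_I\right)\big(h_{nn}-\langle h_{nn}\rangle_I\big)\,du ,$$

and the integrand is at most $2w\epsilon$ in modulus. One of the lengths $|I_\pm^0|=(1\mp\mu)L$ may be very small, but this is compensated by $w/(1\mp\mu)=1\pm\mu$. The two errors add up to at most

$$2w\epsilon\kappa\,[\,3(1+\mu)+(1-\mu)\,]\le12\,w\epsilon\kappa . \tag{33}$$

No derivative of the waveform has been used. Summing (32) over the two legs and using (31) and (33),

$$|\mathcal T-\mathcal T_1|\le wL\left[6\epsilon\kappa+2\left(1-\sqrt{1-\epsilon^2}\right)+\kappa^2\right].$$

The bracket divided by $\epsilon^2$ increases with $\epsilon$, and is less than $4.93$ at $\epsilon=1/2$. We have proved that

$$\boxed{\;|\mathcal T(t)-\mathcal T_1(t)|\le5\,(1-v^2\cos^2\theta)\,L\,\epsilon^2\qquad(\epsilon\le\tfrac12)\;} \tag{34}$$

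*for every waveform, polarization, direction, arm length and speed $v<1$.*

In (34), $\mathcal T_1$ is evaluated on the exact waveform. Suppose that the field equations add a nonlinear correction $H^{(2)}$ to the linear wave, possibly with secular terms as in [12]. By (23), omitting it changes $\mathcal T_1$ by at most $wL\sup\|H^{(2)}\|$. This error carries the same factor $w$.

**Optimality.** Fix $v$, $\theta$, $L$ and $\epsilon$. Take $H=\Phi\,1$, with $\Phi$ a smoothed square wave of values $\pm\epsilon$ and zero mean. Let its period tend to zero, and with it the fraction of the period taken by the smoothing. Then $\mathcal T_1\to2L$.

In this limit $B$ takes the values $B_{1,2}=\sqrt{1\pm w\epsilon}$ with equal weights. Their mean is $\bar B\le1$, and $B_1-B_2\ge w\epsilon$. For the two legs, the first inequality in (29) gives

$$\limsup\frac{\tau_\pm}L\le\bar B-\frac{(B_1-B_2)^2}{4(\bar B\mp\mu)}\le1-\frac{w^2\epsilon^2}{4(1\mp\mu)} .$$

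Hence $\limsup(\mathcal T-\mathcal T_1)\le-\frac12wL\epsilon^2$. The constant in (34) cannot be lowered below $1/2$ for any speed, direction or amplitude.

**The second-order term.** Fix the geometry and the shape of the waveform. By the implicit function theorem, the solution of (27) is smooth in the amplitude. Thus $Z=d+\eta$, with $\eta=O(\epsilon)$ and $\langle\eta\rangle=0$.

Let a tilde denote a quantity minus its average, and put $\mathrm{Var}\,f=\langle|\tilde f|^2\rangle$. From (28) and (31),

$$\rho=\mathrm{Var}(Hd)-\big\langle|\eta+\widetilde{Hd}|^2\big\rangle+O(\epsilon^3).$$

By (25), the vector $aZ+p\Delta/L$ is parallel to the constant $q$. At order zero it equals $q_0=d+(1-\mu)p$, whose length is $\Gamma(1-\mu)$. At first order, therefore, $\eta+\widetilde{Hd}$ is parallel to $q_0$. The null condition gives $2q_0\cdot\eta=-\tilde h_{nn}$, which fixes the multiple. The result is

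$$\rho=\mathrm{Var}(Hd)-(1-v^2)\,\mathrm{Var}\!\left(p\cdot Hd+\frac{h_{nn}}{2(1-\mu)}\right)+O(\epsilon^3). \tag{35}$$

With the ends of the intervals computed to first order, (32) and (35) give the complete second-order response. For example, a vector wave $H_{13}$ gives no first-order signal in a parallel arm, but it has $\rho=(1-v^2)\mathrm{Var}\,H_{13}$ at leading order.

**Virgo and LIGO.** At 100 Hz, $\omega L\simeq6\times10^{-3}$ for Virgo and $8\times10^{-3}$ for LIGO, so $|\Upsilon_0|\simeq1-v^2$ for a parallel arm. For the speeds $0.1$, $0.9$ and $0.999$ considered in [4], this is $0.99$, $0.19$ and $0.002$. By (34), the error is at most about $5\epsilon$ times the amplitude of the signal in each case.

For $m_g=10^{-23}$ eV and $\epsilon=10^{-21}$, the first-order signal $(\mathcal T_1-2L)/L$ has amplitude $6\times10^{-43}$. Power counting alone allows a correction of order $\epsilon^2=10^{-42}$. Equation (34) limits it to $3\times10^{-63}$.

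## 6 Conclusions

The response of an interferometer to a massive plane GW has been obtained to all orders in the amplitude. It is given by (27) for arbitrary polarization and direction, and by the quadratures (9) in the longitudinal case, where the conformal and synchronous gauges agree exactly. For a sinusoidal stretching of the arm it has the closed form (14)–(15). A parallel arm is blind to a periodic scalar wave only when each leg spans a whole number of periods.

The bound (34) controls the first-order theory at every frequency and speed, and shows that no higher order removes the factor $m_g^2/\omega^2$ from the longitudinal signal. For the allowed graviton masses, nonlinear effects therefore cannot bring this signal within reach of Virgo or LIGO.

The analysis concerns freely falling masses and waves that depend on a single phase. It does not cover nonlinear interactions between components of different speeds or directions. The results on blindness and resonance also assume a periodic waveform, which a given nonlinear theory may supply only approximately.
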